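\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\title{Topological classification of Suslin function spaces $C_k(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Banakh and Wang, the function space $C_k(X)$ of a metrizable space $X$ is Suslin exactly when $X$ is $\sigma$-compact. We classify all these function spaces up to homeomorphism. For infinite $\sigma$-compact metrizable spaces $X,Y$ the following turn out to be equivalent: (1) $C_k(X)$ and $C_k(Y)$ are homeomorphic, (2) each of them embeds into the other, (3) $X$ and $Y$ have the same Hausdorff rank. There are exactly $\aleph_1$ topological types, and embeddability well-orders them. The least is the Hilbert space. The largest is $C_k(\IQ)$, which is the type of $C_k(X)$ whenever $X$ is not Polish. We also classify $C_k(X)$ for all Polish spaces $X$ and for all spaces $X$ of exact additive or multiplicative Borel class.
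\end{abstract}

\maketitle

\section{Introduction}

This paper is about the topological type of the space $C_k(X)$ of continuous real-valued functions on a metrizable space $X$, with the topology of uniform convergence on compact sets.

A space is called \emph{Suslin} (\emph{Lusin}) if some Polish space admits a continuous (one-to-one) map onto it. Our starting point is the following part of \cite[Corollary 1.8]{BW}.

\begin{theorem}[Banakh, Wang]\label{t:BW}
For a metrizable space $X$, each of the conditions ``$C_k(X)$ is Suslin'' and ``$C_k(X)$ is Lusin'' holds if and only if $X$ is $\sigma$-compact.
\end{theorem}

This tells which spaces $C_k(X)$ are Suslin, and leads to the question of what these spaces are. If $X$ is also locally compact, then $C_k(X)$ is a separable Fr\'echet space and the answer is classical, see \cite[Ch.~VI]{BP}.

\begin{theorem}[Anderson, Kadec]\label{t:AK}
Every infinite-dimensional separable Fr\'echet space is homeomorphic to $\IR^\w$.
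\end{theorem}

For the topology of pointwise convergence, it is known that the spaces $C_p(X)$ of countable non-discrete metrizable spaces $X$ are all homeomorphic, see \cite{DMM}.

Both results concern metrizable function spaces. When a metrizable space $X$ is not locally compact, $C_k(X)$ is not even a $k$-space \cite{Pol}, so the characterization theorems of infinite-dimensional topology do not apply to it. The closest results known to us in this range are the following.
\begin{itemize}
\item Gruenhage, Tsaban and Zdomskyy \cite{GTZ} identified the space $C_k(X,2)$ of two-valued functions for zero-dimensional Polish spaces $X$ whose set of non-isolated points is compact.
\item Gartside and Mamatelashvili \cite{GM} distinguished many spaces $C_k(X)$ by the Tukey type of the poset of compact subsets of $X$. This type is the same for all Polish spaces that are not locally compact \cite{Fr}.
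\end{itemize}

We show that one ordinal is a complete invariant for all the spaces in Theorem~\ref{t:BW}. A \emph{signed compactum} is a compact metrizable space $K$ with a distinguished subset $K_+$. The points of $K_+$ are \emph{positive} and the other points are \emph{negative}. Put
$$K^{[0]}=K,\qquad K^{[\alpha+1]}=\overline{K^{[\alpha]}\cap K_+}\cap\overline{K^{[\alpha]}\setminus K_+},\qquad K^{[\lambda]}=\bigcap_{\alpha<\lambda}K^{[\alpha]}\ \text{ for limit }\lambda.$$
This derivative goes back to Hausdorff; see also \cite{KL}. For a separable metrizable space $X$ let $\hat X$ be a metrizable compactification, signed by $\hat X_+=X$. The \emph{Hausdorff rank} of $X$ is
$$\rho(X)=\min\{\alpha: X\cap\hat X^{[\alpha]}=\emptyset\},$$
and $\rho(X)=\infty$ if there is no such ordinal. The rank does not depend on $\hat X$. It is a countable ordinal if $X$ is Polish and $\sigma$-compact, and is $\infty$ otherwise (Lemma~\ref{l:rank}). The nonempty locally compact spaces are those of rank $1$.

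Here is our main result.

\begin{theorem}\label{t:main}
For infinite $\sigma$-compact metrizable spaces $X,Y$ the following conditions are equivalent:
\begin{enumerate}
\item $C_k(X)$ and $C_k(Y)$ are homeomorphic;
\item each of the spaces $C_k(X)$, $C_k(Y)$ embeds topologically into the other;
\item $\rho(X)=\rho(Y)$.
\end{enumerate}
Moreover, $C_k(X)$ embeds into $C_k(Y)$ if and only if $\rho(X)\le\rho(Y)$.
\end{theorem}

The types can be listed. The \emph{fan} with countably many \emph{rows} $S_n$ is the space $\{*\}\cup\bigoplus_nS_n$ in which the rows are open, and the complements of finite unions of rows form a neighborhood base at $*$. For $\alpha<\w_1$ define countable metrizable spaces by recursion:
\begin{itemize}
\item $E_\alpha=\bigoplus_{\beta<\alpha}(M_\beta\times\w)$;
\item $M_\alpha$ is the fan whose rows are the spaces $E_\beta$, $\beta<\alpha$, each taken infinitely many times.
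\end{itemize}
Thus $E_0$ is empty, $M_0$ and $M_1$ are singletons, $E_1$ is the discrete space $\w$, and $M_2$ is the countable metric fan. Observe that $E_\alpha\times\w$ is homeomorphic to $E_\alpha$.

\begin{corollary}\label{c:main}
If $X$ is an infinite metrizable space and $C_k(X)$ is Suslin, then $C_k(X)$ is homeomorphic to exactly one of the following spaces:
\begin{enumerate}
\item $C_k(E_\alpha)$, where $\alpha$ is an odd natural number or an infinite countable ordinal;
\item $C_k(\IQ)$.
\end{enumerate}
In particular, $C_k(X)$ is homeomorphic to its countable power.
\end{corollary}

Theorem~\ref{t:main} and Corollary~\ref{c:main} are proved in Section~\ref{s:main}. The method also works beyond $\sigma$-compact spaces. By a \emph{Borel class} we mean one of the classes $\mathbf\Sigma^0_\xi$, $\mathbf\Pi^0_\xi$ with $2\le\xi<\w_1$. A separable metrizable space $X$ is \emph{of class} $\Gamma$ if it is a $\Gamma$-set in $\hat X$. It is of \emph{exact} class $\Gamma$ if, in addition, $\hat X\setminus X$ is not a $\Gamma$-set.

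\begin{theorem}\label{t:Borel}
Let $X$ be a space of exact Borel class $\Gamma$, and let $Y$ be a separable metrizable space. Then $C_k(Y)$ is homeomorphic to $C_k(X)$ if and only if $Y$ is of exact class $\Gamma$.
\end{theorem}

The case $\Gamma=\mathbf\Pi^0_2$ says that the Polish spaces that are not $\sigma$-compact contribute a single type, $C_k(\w^\w)$. This case is in the spirit of Milutin's theorem; compare Etcheberry's results \cite{Et} on bounded functions. The diagram below shows all types of $C_k(X)$ for infinite spaces $X$ that are Polish or $\sigma$-compact. An arrow denotes an embedding, and no arrow can be reversed.
$$
\xymatrix@C=13pt@R=4pt{
&&&&&&C_k(\IQ)\\
\IR^\w\ar[r]&C_k(E_3)\ar[r]&\cdots\ar[r]&C_k(E_\w)\ar[r]&C_k(E_{\w+1})\ar[r]&\cdots\ar[ru]\ar[rd]\\
&&&&&&C_k(\w^\w)
}
$$

For the remaining spaces we have a result on countable powers. Write $X\preceq Y$ if $X$ is a perfect image of a closed subspace of $Y\times\w\times2^\w$. Let (H) be the statement that $\aleph_1$ is inaccessible in $L[a]$ for every $a\subset\w$. It holds, for example, if a measurable cardinal exists.

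\begin{theorem}\label{t:power}
For separable metrizable spaces $X,Y$ consider the conditions:
\begin{enumerate}
\item $X\preceq Y$ and $Y\preceq X$;
\item $C_k(X)^\w$ and $C_k(Y)^\w$ are homeomorphic;
\item each of the spaces $C_k(X)^\w$, $C_k(Y)^\w$ embeds into the other.
\end{enumerate}
Then $(1)\Ra(2)\Ra(3)$. If $X,Y$ are Borel and {\rm(H)} holds, then $(3)\Ra(1)$.
\end{theorem}

The last assertion is the only one of our main results that goes beyond ZFC. Theorems~\ref{t:Borel} and \ref{t:power} are proved in Section~\ref{s:Borel}.

The next example, discussed in Section~\ref{s:ex}, shows what the topology of $C_k(X)$ forgets and what it remembers. Let $X^{(1)}$ be the set of points without a compact neighborhood in $X$. Put $X^{(0)}=X$, $X^{(n+1)}=(X^{(n)})^{(1)}$ and $X^{(\w)}=\bigcap_nX^{(n)}$.

\begin{example}\label{ex}
If $X$ is an open disk together with one boundary point, then $C_k(X)$ is homeomorphic to $C_k(M_2)$. On the other hand, the sets $M_\w^{(\w)}$ and $M_{\w+1}^{(\w)}$ are both singletons, but $C_k(M_\w)$ and $C_k(M_{\w+1})$ are not homeomorphic.
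\end{example}

A positive answer to the first problem below would turn Theorem~\ref{t:power} into a classification, under (H), of $C_k(X)$ for all Borel spaces.

\begin{problem}
Is $C_k(X)$ homeomorphic to $C_k(X)^\w$ for every infinite Borel space $X$? Can {\rm(H)} be removed from Theorem~\ref{t:power}?
\end{problem}

\begin{problem}
Does Corollary~\ref{c:main} extend to the Tychonoff quotients of $\sigma$-compact metrizable spaces studied in \cite{BW}?
\end{problem}

\section{Factors of function spaces}\label{s:factors}

From now on $X,Y,Z,U$ are separable metrizable spaces. We write $A\approx B$ for homeomorphic spaces, and call $A$ a \emph{factor} of $B$ if $B\approx A\times A'$ for some space $A'$. This relation is transitive. For a real function $f$ we denote by $\|f\|_K$ the supremum of $|f|$ on a set $K$, and by $\|f\|\le\infty$ its supremum on the whole domain.

For an infinite metrizable compactum $K$, the exponential law and Theorem~\ref{t:AK} give
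\begin{equation}\label{eq:exp}
C_k(X\times K)\approx C_k(X,C(K))\approx C_k(X,\IR^\w)\approx C_k(X)^\w\approx C_k(X\times\w).
\end{equation}

For a nonempty closed set $A\subset X$, Dugundji's formula defines a linear extension operator $u:C_k(A)\to C_k(X)$ that is continuous and satisfies $\|uf\|\le\|f\|$; see \cite[\S7]{Mi}. We call it a \emph{Dugundji operator}. Its existence yields the following lemma.

\begin{lemma}\label{l:closed}
If $A$ is closed in $X$, then $C_k(A)$ is a factor of $C_k(X)$.
\end{lemma}

The next lemma is Pe\l czy\'nski's decomposition method.

\begin{lemma}\label{l:dec}
If $W\approx W^\w$ and each of the spaces $A,W$ is a factor of the other, then $A\approx W$.
\end{lemma}

\begin{proof}
Let $A\approx W\times A'$ and $W\approx A\times W'$. Then $A\approx W\times W\times A'\approx W\times A$. Also $W\approx(A\times W')^\w\approx A\times(A\times W')^\w\approx A\times W$.
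\end{proof}

We need a substitute for the Bartle--Graves theorem \cite{BG}, which does not cover these non-metrizable spaces. The final iteration in the proof is the classical one.

\begin{theorem}\label{t:perfect}
If $p:Z\to X$ is a perfect surjection, then $C_k(X)$ is a factor of $C_k(Z)$.
\end{theorem}

\begin{proof}
Let $Z_2=\{(z,z')\in Z\times Z:p(z)=p(z')\}$. Define a continuous linear operator $\delta:C_k(Z)\to C_k(Z_2)$ by $\delta f(z,z')=f(z)-f(z')$, and let $H$ be its image. Since $p$ is perfect, $g\mapsto g\circ p$ is a homeomorphism of $C_k(X)$ onto $\ker\delta$. It suffices to find a continuous map $s:H\to C_k(Z)$ with $\delta\circ s=\mathrm{id}$. Then $f\mapsto(f-s(\delta f),\delta f)$ is a homeomorphism of $C_k(Z)$ onto $\ker\delta\times H$.

\begin{claim}\label{cl:An}
There are continuous linear operators $A_n:C_k(Z_2)\to C_k(Z)$ such that $\|A_nc\|\le\|c\|$ for all $c$, and $\delta A_nc\to c$ in $C_k(Z_2)$ for all $c\in H$.
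\end{claim}

\begin{proof}
Fix a metric $d$ on $X$ and a Dugundji operator $u:C_k(Z_2)\to C_k(Z\times Z)$. For each $n$ take a locally finite partition of unity $(\varphi_{n,j})_j$ on $X$ whose supports are nonempty and have diameter $<2^{-n}$. Choose points $w_{n,j}\in Z$ with $p(w_{n,j})$ in the support of $\varphi_{n,j}$, and put
$$A_nc(z)=\sum_j\varphi_{n,j}(p(z))\cdot uc(z,w_{n,j}).$$
Only the convergence needs a proof. For $c\in H$ the continuous function
$$D(z,z',w)=uc(z,w)-uc(z',w)-c(z,z')$$
on $Z_2\times Z$ vanishes whenever $p(w)=p(z)$. The number $(\delta A_nc-c)(z,z')$ is a convex combination of values $D(z,z',w)$ with $d(p(w),p(z))<2^{-n}$. If it does not tend to zero uniformly on some compact set, we obtain a convergent sequence $(z_i,z_i')\to(z,z')$ in $Z_2$ and points $w_i$ with $p(w_i)\to p(z)$ and $\inf_i|D(z_i,z_i',w_i)|>0$. As $p$ is perfect, the points $w_i$ accumulate at a point of $p^{-1}(p(z))$, a contradiction.
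\end{proof}

\begin{claim}\label{cl:S}
For every $\e>0$ there is a continuous map $S_\e:H\to C_k(Z)$ such that $\|S_\e c\|\le\|c\|$ and $\|\delta S_\e c-c\|\le\e$ for all $c\in H$.
\end{claim}

\begin{proof}
The natural map $Z_2\to X$ is perfect. So we can regard $Z_2$ as a closed subset of $X\times[0,1]^\w$ in such a way that this map is the projection. Let $v:C_k(Z_2)\to C_k(X\times[0,1]^\w)$ be a Dugundji operator, and put
$$e_n(c)(x)=\max_{t\in[0,1]^\w}|v(\delta A_nc-c)(x,t)|.$$
The maps $e_n:H\to C_k(X)$ are continuous, $e_n(c)\to0$ for each $c\in H$, and
$$|(\delta A_nc-c)(z,z')|\le e_n(c)(p(z)).$$

Take a continuous function $\theta:\IR\to[0,1]$ equal to $1$ on $(-\infty,\e/2]$ and to $0$ on $[\e,\infty)$. Put
$$\lambda_n(c)=(\theta\circ e_n(c))\prod_{i<n}(1-\theta\circ e_i(c)),\qquad S_\e c=\sum_n(\lambda_n(c)\circ p)\cdot A_nc.$$
Given $c_0\in H$ and a compact set $K\subset X$, there is $N$ such that $\|e_N(c)\|_K<\e/2$ for all $c$ near $c_0$. For such $c$ the functions $\lambda_0(c),\dots,\lambda_N(c)$ sum to $1$ on $K$, and all later ones vanish on $K$. Hence $S_\e c$ is continuous and depends continuously on $c$. Also $\|S_\e c\|\le\|c\|$. Finally,
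$$(\delta S_\e c-c)(z,z')=\sum_n\lambda_n(c)(p(z))\cdot(\delta A_nc-c)(z,z'),$$
and $\lambda_n(c)$ vanishes wherever $e_n(c)\ge\e$.
\end{proof}

For $c\in H$ let $c_0=c$ and $c_{k+1}=c_k-\delta S_{2^{-k}}c_k$. Each $c_k$ lies in $H$ and depends continuously on $c$, and $\|c_{k+1}\|\le2^{-k}$. Therefore $s(c)=\sum_kS_{2^{-k}}c_k$ defines a continuous map with $\delta s(c)=c$.
\end{proof}

Combining Theorem~\ref{t:perfect}, Lemma~\ref{l:closed} and \eqref{eq:exp}, we get:

\begin{corollary}\label{c:factor}
If $X\preceq Y$, then $C_k(X)$ is a factor of $C_k(Y)^\w$.
\end{corollary}

We shall check the relation $\preceq$ by means of the following observation.

\begin{lemma}\label{l:wadge}
Let $p:2^\w\to\hat X$ be a continuous surjection and $g:2^\w\to L$ a continuous map into a metrizable space $L\supset U$. If $p^{-1}(X)=g^{-1}(U)$, then $X\preceq U$.
\end{lemma}

\begin{proof}
The set $p^{-1}(X)$ is mapped perfectly onto $X$. It is homeomorphic to the graph of the restriction of $g$ to this set, and that graph is closed in $2^\w\times U$.
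\end{proof}

\section{Embeddings between function spaces}\label{s:emb}

We use the following facts, for all of which we refer to Debs and Saint Raymond \cite{DSR}. The first one is an older theorem of Christensen and Saint Raymond.

\begin{theorem}\label{t:DSR}
Let $Z\subset2^\w\times2^\w$ and let $A$ be its projection to the first factor. Suppose that every compact subset of $A$ is the projection of a compact subset of $Z$.
\begin{enumerate}
\item If $Z$ is a $G_\delta$-set, or if $Z$ is Borel and {\rm(H)} holds, then the projection maps some relatively closed subset of $Z$ perfectly onto $A$.
\item If $Z$ belongs to a Borel class $\Gamma$, then so does $A$.
\end{enumerate}
\end{theorem}

The idea of recording an embedding of function spaces as a closed relation between compactifications is close to the treatment of Tukey reductions in \cite{GM}.

\begin{theorem}\label{t:emb}
Suppose that $C_k(X)$ embeds topologically into $C_k(Y)$.
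\begin{enumerate}
\item If $Y$ is Polish, or if $Y$ is Borel and {\rm(H)} holds, then $X\preceq Y$.
\item If $Y$ is of Borel class $\Gamma$, then so is $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $e:C_k(X)\to C_k(Y)$ be an embedding. After a translation, $e(0)=0$. Choose nonempty open sets $O_i\subset\hat X$ whose diameters tend to zero, such that every point of $\hat X$ lies in infinitely many of them. Let $b_i$ be the restriction to $X$ of a continuous function on $\hat X$ that equals $1$ on $O_i$ and vanishes outside the $2^{-i}$-neighborhood of $O_i$.

For $k\in\w$ let $Z_k$ be the set of points of $\hat X\times Y$ all of whose neighborhoods meet
$$O_i\times\{y\in Y:|e(b_i)(y)|\ge2^{-k}\}$$
for infinitely many $i$. This set is closed in $\hat X\times Y$.

\begin{claim}\label{cl:in}
$Z_k\subset X\times Y$ for every $k$.
\end{claim}

\begin{proof}
Let $(x,y)\in Z_k$. There are $i_n\to\infty$ and $y_n\to y$ such that the sets $O_{i_n}$ converge to $x$ and $|e(b_{i_n})(y_n)|\ge2^{-k}$. Then $e(b_{i_n})\not\to0$ in $C_k(Y)$. If $x\notin X$, however, each compact subset of $X$ eventually misses the supports of the functions $b_{i_n}$, so $b_{i_n}\to0$ in $C_k(X)$. This contradicts the continuity of $e$.
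\end{proof}

\begin{claim}\label{cl:cover}
For every compact $K\subset X$ there are $k\in\w$ and a compact $L\subset Y$ such that $K$ is the projection of $Z_k\cap(K\times L)$.
\end{claim}

\begin{proof}
Since $e^{-1}$ is continuous at $0$, there are $L$ and $k$ such that $\|e(f)\|_L<2^{-k}$ implies $\|f\|_K<1$. Let $x\in K$. For each of the infinitely many $i$ with $x\in O_i$, we find $y_i\in L$ with $|e(b_i)(y_i)|\ge2^{-k}$. Any cluster point $y\in L$ of these points satisfies $(x,y)\in Z_k$.
\end{proof}

Take continuous surjections $p:2^\w\to\hat X$ and $q:2^\w\to\hat Y$, and let $X_0=p^{-1}(X)$, $Y_0=q^{-1}(Y)$. The set
$$Z=\{(s,t,k)\in2^\w\times Y_0\times\w:(p(s),q(t))\in Z_k\}$$
is closed in $2^\w\times Y_0\times\w$. By the two claims, its projection to the first factor is $X_0$, and each compact subset of $X_0$ is the projection of a compact subset of $Z$. Identify $2^\w\times\w$ with an open subset of $2^\w$. Then $Z\subset2^\w\times2^\w$, and $Z$ belongs to every Borel class that contains $Y$.

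In case (1), Theorem~\ref{t:DSR} shows that $X_0$, and hence $X$, is a perfect image of a closed subspace of $2^\w\times Y_0\times\w$. Since $Y_0$ embeds as a closed set into $Y\times2^\w$, we get $X\preceq Y$.

In case (2), Theorem~\ref{t:DSR} shows that $X_0$ is a $\Gamma$-set. By Saint Raymond's theorem on continuous surjections of compacta \cite[24.20]{Ke}, so is $X$.
\end{proof}

\section{Some results on the Hausdorff rank}\label{s:rank}

The results of this section are of the type familiar from the theory of the difference hierarchy. We prove them in the form that we need.

\begin{lemma}\label{l:image}
If $p:K\to L$ is a continuous sign-preserving map of signed compacta, then $p(K^{[\alpha]})\subset L^{[\alpha]}$ for all $\alpha$. Equality holds if $p$ is surjective.
\end{lemma}

\begin{proof}
The inclusion follows by induction. We prove the equality by induction too; limit steps follow from compactness. Let $x\in L^{[\alpha+1]}$. It is a limit of points of $L^{[\alpha]}$ of the opposite sign. Lift them to $K^{[\alpha]}$ and take a cluster point $z$. Then $z\in K^{[\alpha]}$, $p(z)=x$, and $z$ is a limit of points of $K^{[\alpha]}$ of the opposite sign. Hence $z\in K^{[\alpha+1]}$.
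\end{proof}

\begin{lemma}\label{l:rank}
The rank $\rho(X)$ does not depend on $\hat X$ and has the following properties.
\begin{enumerate}
\item If $X\preceq Y$, then $\rho(X)\le\rho(Y)$.
\item If $X$ is Polish and $\sigma$-compact, then $\rho(X)<\w_1$; otherwise $\rho(X)=\infty$.
\item $X\cap\hat X^{[2n+1]}=X\cap\hat X^{[2n+2]}=X^{(n+1)}$ for all $n\in\w$. In particular, a finite rank of a nonempty space is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p:Z\to X$ be a perfect surjection and let $\hat Z,\hat X$ be any metrizable compactifications. Take the closure of the graph of $p$ in $\hat Z\times\hat X$, and declare the points of the graph positive. Both projections of this compactum are surjective and sign-preserving. By Lemma~\ref{l:image}, the ranks computed in $\hat Z$ and $\hat X$ agree. For $p=\mathrm{id}$ this gives the independence from $\hat X$.

(1) We have just seen that perfect surjections preserve the rank. Passing to a closed subspace does not increase it, by Lemma~\ref{l:image}. Also $\rho(Y\times\w)=\rho(Y)$, as one sees in the one-point compactification of $\hat Y\times\w$.

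(2) The sequence $\hat X^{[\alpha]}$ stabilizes at a countable stage, at a compact set in which the points of either sign are dense. If $X$ is both $F_\sigma$ and $G_\delta$ in $\hat X$, this set is empty by Baire's theorem. Conversely, if $\rho(X)\neq\infty$, this set is empty. Then $\hat X$ is the union of countably many layers $\hat X^{[\alpha]}\setminus\hat X^{[\alpha+1]}$, and $X$ is relatively clopen in each of them. So $X$ and its complement are $F_\sigma$-sets.

(3) If $X\cap F$ is dense in a closed set $F\subset\hat X$, then $F^{[1]}=\overline{F\setminus X}$ and $F^{[2]}=\overline{F^{[1]}\cap X}$. Thus $X\cap F^{[1]}=X\cap F^{[2]}=(X\cap F)^{(1)}$, and this set is dense in $F^{[2]}$. Now use induction.
\end{proof}

For $\alpha<\w_1$ and a sign $\e\in\{+,-\}$ define a countable signed compactum $T_\alpha^\e$ by recursion. It is the fan whose rows are the compacta $T_\beta^{-\e}$, $\beta<\alpha$, each taken infinitely many times, and whose vertex $*$ has sign $\e$. By induction we have:
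\begin{itemize}
\item the positive part of $T_\alpha^+$ is $M_\alpha$, and the positive part of $T_\alpha^-$ is $E_\alpha$;
\item $(T_\alpha^\e)^{[\alpha]}=\{*\}$;
\item all points of $T_\alpha^\e$ have Cantor--Bendixson rank at most $\alpha$.
\end{itemize}

\begin{lemma}\label{l:values}
If $\alpha$ is odd and finite, or infinite and countable, then $\rho(E_\alpha)=\alpha$. For infinite $\alpha<\w_1$ we also have $\rho(M_\alpha)=\alpha+1$.
\end{lemma}

\begin{proof}
Let $K$ be a signed compactum and $F=\overline{K_+}$. Since $K^{[1]}\subset F\subset K$, we have $K^{[1+\beta]}\subset F^{[\beta]}\subset K^{[\beta]}$ for all $\beta$. For $K=T_\alpha^-$ the set $K^{[\beta]}$ contains a positive point exactly when $\beta<\alpha$. Hence $\rho(E_\alpha)\le\alpha\le1+\rho(E_\alpha)$. Together with Lemma~\ref{l:rank}(3), this gives the first assertion. The second follows in the same way from $K=T_\alpha^+$.
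\end{proof}

A \emph{copy} of a signed compactum is its image under a sign-preserving embedding. Note that $2\cdot\alpha=\alpha$ for limit ordinals $\alpha$.

\begin{lemma}\label{l:copy}
Let $K$ be a signed compactum, $x\in K$ a point of sign $\e$, $O$ a neighborhood of $x$, and $\alpha<\w_1$.
\begin{enumerate}
\item If $x\in K^{[\alpha]}$, then $O$ contains a copy of $T_\alpha^\e$ with vertex $x$.
\item Let $P$ be a countable signed compactum with a point $*$ of sign $\e$, all other points of $P$ having Cantor--Bendixson rank $<\alpha$. If $x\in K^{[2\cdot\alpha]}$, then $O$ contains a copy of $P$ in which $*$ corresponds to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\alpha$. In both cases the space to be embedded is a fan with compact rows. It is enough to show that each row has a copy missing $x$ in every neighborhood of $x$. Such copies can then be chosen pairwise disjoint and converging to $x$.

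(1) For $\beta<\alpha$ the point $x$ lies in $K^{[\beta+1]}$, so it is a limit of points of $K^{[\beta]}$ of sign $-\e$. Apply the inductive hypothesis at these points.

(2) Split $P\setminus\{*\}$ into compact open sets, each having exactly one point of maximal Cantor--Bendixson rank. These are the rows. Let $\beta<\alpha$ be the maximal rank in one of them. Since $x\in K^{[2\cdot\beta+2]}$, it is a limit of points of $K^{[2\cdot\beta+1]}$ of sign $-\e$, and these are limits of points of $K^{[2\cdot\beta]}$ of sign $\e$. Thus $K^{[2\cdot\beta]}\setminus\{x\}$ has points of either sign arbitrarily near $x$, and the inductive hypothesis applies.
\end{proof}

\begin{lemma}\label{l:univ}
Let $K$ be a zero-dimensional signed compactum and $\alpha<\w_1$. If all points of $K^{[\alpha]}$ have sign $\e$, then there is a continuous sign-preserving map $K\to T_\alpha^\e$.
\end{lemma}

\begin{proof}
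We use induction on $\alpha$. Each point outside $K^{[\alpha]}$ belongs to $K^{[\beta]}\setminus K^{[\beta+1]}$ for some $\beta<\alpha$, so the sign is constant on $K^{[\beta]}$ near that point. Hence $K\setminus K^{[\alpha]}$ is a countable disjoint union of compact open sets $K_j$ such that $K_j^{[\beta_j]}$ has a constant sign $\e_j$ for some $\beta_j<\alpha$. By the inductive hypothesis, $K_j$ has a continuous sign-preserving map into $T_{\beta_j}^{\e_j}$.

The $2^{-j}$-neighborhood of the vertex of $T_\alpha^\e$ contains a copy of $T_{\beta_j}^{\e_j}$: use a row if $\e_j=-\e$, and Lemma~\ref{l:copy}(1) if $\e_j=\e$. Map $K_j$ into this copy and $K^{[\alpha]}$ to the vertex. The resulting map is continuous and preserves signs.
\end{proof}

\begin{corollary}\label{c:upper}
If $\rho(X)=\alpha<\w_1$, then $X\preceq E_\alpha$.
\end{corollary}

\begin{proof}
Take a continuous surjection $p:2^\w\to\hat X$ and declare the points of $p^{-1}(X)$ positive. By Lemma~\ref{l:image}, all points of $(2^\w)^{[\alpha]}$ are negative. Apply Lemmas~\ref{l:univ} and \ref{l:wadge}.
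\end{proof}

\section{Function spaces on fans}\label{s:fans}

A space of rank $\alpha+1$ contains a closed copy of $M_\alpha$, but need not contain a closed copy of $M_\alpha\times\w$. Here we show that the function space makes up for this.

Let $I=[-1,1]$. For a fan $X$ and a metrizable space $V$ with a distinguished point $0$, let $C_k^0(X,V)=\{f\in C_k(X,V):f(*)=0\}$. We write $C_k^0(X)$ for $C_k^0(X,\IR)$.

We need two classical facts, see \cite{An} and \cite[Ch.~V, VI]{BP}:
\begin{itemize}
\item $J\times\IR^\w\approx\IR^\w$ for every interval $J$;
\item every homeomorphism between $Z$-sets of $I^\w$, or of $\IR^\w$, extends to a homeomorphism of the whole space.
\end{itemize}
Here a closed set is a \emph{$Z$-set} if the identity map can be approximated, uniformly on compacta, by continuous maps that miss it.

\begin{theorem}\label{t:fan}
Let $X$ be a fan with rows of the form $R_n\times\w$, $n\in\w$, and let $F=C_k(X\setminus\{*\})$. Then $C_k^0(X)\times F$ is homeomorphic to its countable power.
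\end{theorem}

\begin{proof}
The form of the rows and \eqref{eq:exp} give $F\approx F^\w\approx C_k(X\setminus\{*\},\IR^\w)$. Also $C_k^0(X,I)^\w\approx C_k^0(X,I^\w)$. So the theorem follows from the two claims below.

\begin{claim}\label{cl:I}
$C_k^0(X)\times F\approx C_k^0(X,I)\times F$.
\end{claim}

\begin{proof}
The spaces $[\frac12,\infty)\times\IR^\w$ and $[\frac12,1]\times\IR^\w$ are copies of $\IR^\w$, and $\{\frac12\}\times\IR^\w$ is a $Z$-set in both. Hence there is a homeomorphism between them fixing this set pointwise. Doing the same on the negative side, we get a homeomorphism $\psi:\IR\times\IR^\w\to I\times\IR^\w$ that is the identity on $[-\frac12,\frac12]\times\IR^\w$.

For $f\in C_k^0(X)$ and $g\in C_k(X\setminus\{*\},\IR^\w)$, define $f',g'$ by $f'(*)=0$ and
$$(f'(x),g'(x))=\psi(f(x),g(x))\quad\text{for }x\ne*.$$
Then $f'=f$ near $*$, so $f'\in C_k^0(X,I)$.

To check that $(f,g)\mapsto(f',g')$ is continuous, fix $f_0$ and a compact set $K\subset X$. Take a clopen neighborhood $O$ of $*$ on which $|f_0|<\frac14$. If $\|f-f_0\|_K<\frac14$, then $f'=f$ on $K\cap O$. On compact subsets of $X\setminus\{*\}$, in particular on $K\setminus O$, composition with $\psi$ is continuous. The same argument applies to the inverse map, which is defined by $\psi^{-1}$.
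\end{proof}

\begin{claim}\label{cl:Q}
$C_k^0(X,I)\approx C_k^0(X,I^\w)$.
\end{claim}

\begin{proof}
Let $V=I$ and $W=I^\w$, and put
$$V_k=[-2^{-k},2^{-k}],\qquad W_k=\{y\in I^\w:|y(j)|\le2^{-k}\text{ for all }j<k\}.$$
These sets form neighborhood bases at zero, with $V_0=V$ and $W_0=W$. In each sequence, every term after the first is a proper subset of the preceding one and lies in its interior. Consequently $V_k^\w$ and $W_k^\w$ are Hilbert cubes, $V_{k+1}^\w$ is a $Z$-set in $V_k^\w$, and $W_{k+1}^\w$ is a $Z$-set in $W_k^\w$. For each $n$, start with any homeomorphism $V_n^\w\to W_n^\w$ and extend it $n$ times. We obtain a homeomorphism $\phi_n:V^\w\to W^\w$ such that
\begin{equation}\label{eq:phi}
\phi_n(V_k^\w)=W_k^\w\quad\text{for all }k\le n.
\end{equation}

A function $f\in C_k^0(X,V)$ is the same thing as a sequence of continuous maps $f_n:R_n\to V^\w$ such that, for each $k$, the inclusion $f_n(R_n)\subset V_k^\w$ holds for almost all $n$. The same is true for $W$. By \eqref{eq:phi}, the formula $\Phi(f)=(\phi_n\circ f_n)_{n\in\w}$ defines a bijection $\Phi:C_k^0(X,V)\to C_k^0(X,W)$. We prove that $\Phi$ is continuous. The proof for $\Phi^{-1}$ is symmetric.

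The sets $\{*\}\cup\bigcup_n(K_n\times m_n)$, with $K_n\subset R_n$ compact and $m_n\in\w$, are compact, and every compact subset of $X$ lies in one of them. Fix such a set $K$, a function $f$ and a number $\e>0$. Choose $k\ge1$ with $\operatorname{diam}W_{k-1}<\e$. Then choose $N\ge k$ such that $f_n(R_n)\subset V_{k+1}^\w$ for all $n\ge N$.

For $n\ge N$ the set
$$O_n=\{y\in W^\w:y(i)\in\operatorname{int}W_{k-1}\text{ for all }i<m_n\}$$
is open and contains $W_k^\w$. So $\phi_n^{-1}(O_n)$ is a neighborhood of $V_k^\w$. By compactness, it contains $\{y\in V^\w:y(i)\in V_k\text{ for all }i<l_n\}$ for some $l_n\in\w$.

The functions $g$ that map the compact set $\{*\}\cup\bigcup_{n\ge N}(K_n\times l_n)$ into $\operatorname{int}V_k$ form a neighborhood of $f$. For each such $g$, including $g=f$, the function $\Phi(g)$ maps $\bigcup_{n\ge N}(K_n\times m_n)$ into $W_{k-1}$. Thus $\Phi(g)$ is $\e$-close to $\Phi(f)$ on this set. The finitely many rows with $n<N$ are handled by the continuity of composition with $\phi_n$. So $\Phi(g)$ is $\e$-close to $\Phi(f)$ on $K$ for all $g$ near $f$.
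\end{proof}
\end{proof}

\begin{proposition}\label{p:lower}
Let $X$ be infinite and $\alpha<\w_1$. If $X\cap\hat X^{[\alpha]}\ne\emptyset$, then $C_k(M_\alpha)^\w$ is a factor of $C_k(X)$.
\end{proposition}

\begin{proof}
Suppose first that $\alpha\le1$. Then $C_k(M_\alpha)^\w=\IR^\w$. The space $X$ contains a closed copy of $\w$ or of $\w+1$, so Lemma~\ref{l:closed} and Theorem~\ref{t:AK} apply.

Now let $\alpha\ge2$. Removing one row $E_1=\w$ does not change the fan $M_\alpha$. Hence $C_k^0(M_\alpha)\approx C_k^0(M_\alpha)\times\IR^\w$, and therefore
$$C_k(M_\alpha)\approx\IR\times C_k^0(M_\alpha)\approx C_k^0(M_\alpha).$$
Fix a point $x\in X\cap\hat X^{[\alpha]}$.

Suppose that $\alpha=\gamma+1$. The space $M_\alpha\setminus\{*\}$ is the sum of infinitely many copies of each $M_\beta$ with $\beta<\gamma$, so it is homeomorphic to $E_\gamma$. Removing one row $E_\gamma$ does not change $M_\alpha$. Hence
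$$C_k^0(M_\alpha)\approx C_k^0(M_\alpha)\times C_k(M_\alpha\setminus\{*\}).$$
The rows of $M_\alpha$ satisfy $E_\beta\approx E_\beta\times\w$, so Theorem~\ref{t:fan} gives $C_k(M_\alpha)\approx C_k(M_\alpha)^\w$. By Lemma~\ref{l:copy}(1), $\hat X$ contains a copy of $T_\alpha^+$, and its positive part is a closed copy of $M_\alpha$ in $X$. Apply Lemma~\ref{l:closed}.

Suppose finally that $\alpha$ is a limit ordinal. Let $P$ be obtained from $T_\alpha^+$ by replacing each row $T_\beta^-$ with $T_\beta^-\times(\w+1)$, signed by the first coordinate. The points of this new row have Cantor--Bendixson rank at most $\beta+1<\alpha$. Since $2\cdot\alpha=\alpha$, Lemma~\ref{l:copy}(2) gives a copy of $P$ in $\hat X$ with vertex $x$. Its positive part $N$ is closed in $X$. It is the fan obtained from $M_\alpha$ by multiplying every row by $\w+1$. By Theorem~\ref{t:AK}, there is a homeomorphism $C(\w+1)\to\IR^\w$ that fixes zero. Hence
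$$C_k^0(N)\approx C_k^0(M_\alpha,C(\w+1))\approx C_k^0(M_\alpha,\IR^\w)\approx C_k(M_\alpha)^\w.$$
This is a factor of $C_k(N)$, and so of $C_k(X)$.
\end{proof}

\section{Proofs of Theorems~\ref{t:Borel} and \ref{t:power}}\label{s:Borel}

\begin{proof}[Proof of Theorem~\ref{t:Borel}]
Fix a $\Gamma$-complete set $U\subset2^\w$. This means that $U$ is a $\Gamma$-set and every $\Gamma$-set in $2^\w$ is a continuous preimage of $U$. For $\Gamma=\mathbf\Sigma^0_2$ we take a countable dense set, so that $U\approx\IQ$. For $\Gamma=\mathbf\Pi^0_2$ we take its complement, so that $U\approx\w^\w$. We show that $C_k(X)\approx C_k(U)^\w$ for every space $X$ of exact class $\Gamma$. This will prove the ``if'' part.

By Lemma~\ref{l:wadge}, $X\preceq U$. So $C_k(X)$ is a factor of $C_k(U)^\w$, by Corollary~\ref{c:factor}.

Next, $X$ contains a closed copy of $U\times\w$. For $\xi=2$ this is Hurewicz's theorem \cite[7.10 and 21.18]{Ke}, since $U\times\w\approx U$. For $\xi\ge3$ we use the theorem of Louveau and Saint Raymond \cite{LSR}, see also \cite[28.19]{Ke}. It says that if $X$ is Borel and $\hat X\setminus X$ is not a $\Gamma$-set, then for every $\Gamma$-set $C\subset2^\w$ there is an embedding $g:2^\w\to\hat X$ with $g^{-1}(X)=C$. We apply it to a copy $C$ of $U\times\w$. Thus $C_k(U)^\w$ is a factor of $C_k(X)$, and Lemma~\ref{l:dec} gives $C_k(X)\approx C_k(U)^\w$.

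Conversely, let $C_k(Y)\approx C_k(X)$. By Theorem~\ref{t:emb}(2), the spaces $X$ and $Y$ belong to the same Borel classes. So $Y$ is of exact class $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
$(1)\Ra(2)$ By Corollary~\ref{c:factor}, each of the spaces $C_k(X)^\w$, $C_k(Y)^\w$ is a factor of the other. Apply Lemma~\ref{l:dec}.

$(2)\Ra(3)$ is obvious.

$(3)\Ra(1)$ The space $C_k(X)$ embeds into $C_k(Y\times\w)$. Under the additional assumptions, Theorem~\ref{t:emb}(1) gives $X\preceq Y\times\w$, which means that $X\preceq Y$. The other relation follows by symmetry.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Put $E_\infty=\IQ$.

\begin{proposition}\label{p:model}
If $X$ is an infinite $\sigma$-compact metrizable space, then $C_k(X)\approx C_k(E_{\rho(X)})$.
\end{proposition}

\begin{proof}
Let $\rho=\rho(X)$. If $\rho=\infty$, then $X$ is not Polish, so $X$ and $\IQ$ are both of exact class $\mathbf\Sigma^0_2$. Theorem~\ref{t:Borel} applies.

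Let $\rho<\w_1$ and $W=C_k(E_\rho)$. Since $E_\rho\approx E_\rho\times\w$, we have $W\approx W^\w$. By Corollaries~\ref{c:upper} and \ref{c:factor}, $C_k(X)$ is a factor of $W$. In view of Lemma~\ref{l:dec}, it remains to show that $W$ is a factor of $C_k(X)$.

If $\hat X^{[\rho]}$ is nonempty, then it contains a negative point. By Lemma~\ref{l:copy}(1), $\hat X$ contains a copy of $T_\rho^-$, so $X$ contains a closed copy of $E_\rho$. Apply Lemma~\ref{l:closed}.

If $\hat X^{[\rho]}$ is empty, then by compactness $\rho=\alpha+1$ for some $\alpha$, and $X\cap\hat X^{[\alpha]}\ne\emptyset$. By Proposition~\ref{p:lower}, $C_k(M_\alpha\times\w)$ is a factor of $C_k(X)$. By Lemma~\ref{l:copy}(1) applied to $T_\alpha^+$, each $M_\beta$ with $\beta\le\alpha$ embeds as a closed set into $M_\alpha$. Hence $E_\rho$ embeds as a closed set into $M_\alpha\times\w$, and $W$ is a factor of $C_k(M_\alpha\times\w)$.
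\end{proof}

We now prove Theorem~\ref{t:main}.

\smallskip
$(3)\Ra(1)$ follows from Proposition~\ref{p:model}, and $(1)\Ra(2)$ is obvious.

\smallskip
$(2)\Ra(3)$ follows from the last assertion of the theorem, which we prove next. Suppose that $C_k(X)$ embeds into $C_k(Y)$. If $\rho(Y)=\infty$, then $\rho(X)\le\rho(Y)$ trivially. Otherwise $Y$ is Polish, so $X\preceq Y$ by Theorem~\ref{t:emb}(1), and $\rho(X)\le\rho(Y)$ by Lemma~\ref{l:rank}(1).

Conversely, let $\rho(X)\le\rho(Y)$. For $\alpha\le\beta<\w_1$ the space $E_\alpha$ is a clopen subspace of $E_\beta$, and every countable metrizable space embeds as a closed set into $\IQ$. So $E_{\rho(X)}$ embeds as a closed set into $E_{\rho(Y)}$. By Lemma~\ref{l:closed} and Proposition~\ref{p:model}, $C_k(X)$ embeds into $C_k(Y)$. \qed

\smallskip
Corollary~\ref{c:main} follows from Theorems~\ref{t:BW} and \ref{t:main}, Lemmas~\ref{l:rank} and \ref{l:values}, and the relations $E_\alpha\times\w\approx E_\alpha$ and $\IQ\times\w\approx\IQ$. The remaining arrow in the diagram of the Introduction exists because each $E_\alpha$ embeds as a closed set into $\w^\w$. It cannot be reversed, by Theorem~\ref{t:emb}(2).

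\section{Discussing Example~\ref{ex}}\label{s:ex}

Let $X$ be an open disk with one boundary point added. Then $X^{(1)}$ and $M_2^{(1)}$ are singletons. By Lemma~\ref{l:rank}(3), $\rho(X)=\rho(M_2)=3$, and Theorem~\ref{t:main} gives $C_k(X)\approx C_k(M_2)$.

By the same lemma, $Y^{(\w)}=Y\cap\hat Y^{[\w]}$ for every $Y$. By the proof of Lemma~\ref{l:values}, for $Y=M_\alpha$ this set can be computed in $T_\alpha^+$. The $\w$-th derivative of $T_\w^+$ is the vertex. The $\w$-th derivative of $T_{\w+1}^+$ consists of the vertex and of the negative vertices of the rows $T_\w^-$. Hence $M_\w^{(\w)}$ and $M_{\w+1}^{(\w)}$ are singletons. But $\rho(M_\w)=\w+1$ and $\rho(M_{\w+1})=\w+2$ by Lemma~\ref{l:values}. So $C_k(M_{\w+1})$ does not even embed into $C_k(M_\w)$, although $C_p(M_{\w+1})\approx C_p(M_\w)$ by \cite{DMM}.

\end{document}
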